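# A short proof of Hammerlindl's classification of conservative AB-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerlindl classified the accessibility classes and ergodic components of volume-preserving AB-systems. We give a short proof of the full statement, including the $C^1$ projection to the circle. An integer-valued counting function shows that every non-open accessibility class is compact. When these classes are labelled by volume, the dynamics on them is a rigid rotation. Regularity follows from a telescoping product.

## 1. The theorem

Let $N=\Gamma\backslash G$ be a compact nilmanifold. Let $A,B$ be commuting automorphisms of $G$ preserving $\Gamma$, with $A$ hyperbolic. We use the same letters for their derivatives on the Lie algebra. Let $\Pi$ be the group of maps of $G\times\mathbb R$ generated by
$$\gamma(v,t)=(\gamma v,t)\quad(\gamma\in\Gamma),\qquad \beta(v,t)=(Bv,t-1).$$
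Put $M_B=\Pi\backslash(G\times\mathbb R)$ and $f_{AB}(v,t)=(Av,t)$. The center leaves of $f_{AB}$ are the images of the vertical lines.

An *AB-system* is a dynamically coherent partially hyperbolic diffeomorphism $f:M\to M$ with the following properties.

- It preserves an orientation of $E^c$.
- Some homeomorphism $h:M\to M_B$ takes center leaves to center leaves, with $hf(L)=f_{AB}h(L)$ for every center leaf $L$.
- The map $hfh^{-1}$ is homotopic to $f_{AB}$.

This is the definition of [H], as amended in its erratum. Write $m$ for Lebesgue measure on $\mathbb S^1=\mathbb R/\mathbb Z$.

**Theorem** (Hammerlindl). *Let $f$ be a $C^2$ AB-system preserving a smooth volume $\mu$ of mass one. One possibility is:*

**(1)** *$f$ is accessible and stably ergodic.*

*Otherwise there are a $C^1$ surjection $p:M\to\mathbb S^1$ with $p_*\mu=m$ and an open set $U\subsetneq\mathbb S^1$ such that the accessibility classes are:*

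- *the sets $p^{-1}(t)$, $t\notin U$, which are submanifolds tangent to $E^s\oplus E^u$ and homeomorphic to $N$;*
- *the sets $p^{-1}(I)$, $I$ a component of $U$, which are homeomorphic to $N\times I$.*

*In that case one of the following holds.*

**(2)** *$U=\varnothing$, the bundles $E^s,E^u$ are jointly integrable, and $f$ is topologically conjugate to $(v,t)\mapsto(Av,t+\theta)$ on $M_B$. It is ergodic if and only if $\theta$ is irrational, and it is not stably ergodic.*

**(3)** *$U\ne\varnothing$, and some iterate $f^n$ preserves every accessibility class. This iterate is accessible and ergodic on each $p^{-1}(I)$.*

*In case (3), and in case (2) when $n\theta\in\mathbb Z$, the ergodic decomposition of $(f^n,\mu)$ is*
$$\mu=\sum_I m(I)\,\mu_I+\int_{\mathbb S^1\setminus U}\mu_t\,dm(t).$$
*Here $\mu_I$ is the normalized restriction of $\mu$ to $p^{-1}(I)$, and the $\mu_t$ are the conditional measures on the fibers of $p$.*

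This contains Theorems 2.2 and 2.4 of [H], in the arXiv numbering.

### Previous work and what is new

The only proof I know is the original one, in §§6–12 and §15 of [H] together with the erratum. Recent work such as [F] quotes the classification rather than reproving it. What is new here is the proof, which replaces each main stage of [H] by a more elementary argument.

| Stage | In [H] | Here |
|---|---|---|
| Compactness of the non-open classes | Plante's invariant measures and solvable actions [P], a fixed-coset proposition, and a classification of noncompact "AI-systems" | One counting argument (§3) |
| Dynamics on the classes | Rotation numbers, with separate rational and irrational analyses | Labelling by volume (§4) |
| Transverse derivative | The $C^1$ holonomy theorem [PSW] and a five-case estimate | A telescoping product (§5) |
| Ergodicity | Noncompact versions of the ergodicity theorems | The compact version only (§4) |

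I keep several ideas from [H]: using the linearity of $B^kA^n$ to get product structure, producing an eigenvalue $\lambda\ne1$ and a function that it rescales, and using Whitney's theorem followed by a normalization. The counting function is modelled on Poincaré's translation number. The telescoping product is familiar from Livšic theory.

Lemma 1 and §6 prove two points that [H] states without proof: the form of the lift, and the failure of stable ergodicity in case (2).

### Results used

We use basic partial hyperbolicity [HPS]. The invariant bundles are Hölder, $W^s$ and $W^c$ subfoliate $W^{cs}$, and $W^u$ and $W^c$ subfoliate $W^{cu}$. We also use three general facts about conservative $C^2$ partially hyperbolic diffeomorphisms of closed manifolds with $\dim E^c=1$.

**(a)** The union $\Lambda$ of the non-open accessibility classes is compact and is laminated by these classes. They are immersed $C^1$ hypersurfaces tangent to $E^s\oplus E^u$ ([RHU, Proposition A.3], [D]).

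**(b)** Suppose a measurable set agrees mod 0 with a union of stable leaves, and also with a union of unstable leaves. Then its Lebesgue density points form a union of accessibility classes ([BW, §5], [RHU, Proposition B.1]).

**(c)** Accessibility is a $C^1$-open property [D].

Apply (b) to the superlevel sets of Birkhoff averages of continuous functions, as in Hopf's argument. These sets generate the invariant $\sigma$-algebra, so:

**(b′)** Every invariant measurable set agrees mod 0 with a Borel union of accessibility classes.

If $\Lambda=\varnothing$, then $f$ is accessible by connectedness, and (b′) and (c) give case (1). **From now on $\Lambda\neq\varnothing$.**

## 2. Leaves are graphs

Use $h$ to identify the universal cover $\tilde M$ with $G\times\mathbb R$. The smooth structure, metric and volume remain those lifted from $M$. Let $\pi:\tilde M\to G$ be the projection. The center leaves are the *lines* $L_v=\pi^{-1}(v)$, oriented upward.

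**Lemma 1.** *$f$ has a lift $F$ that preserves the orientation of the lines and satisfies $\pi F=A\pi$, $F\beta=\beta F$ and $F\gamma=A(\gamma)F$.*

*Proof.* Lifting the homotopy gives a lift $F$ with the last two properties. It preserves the orientation by hypothesis. It induces a continuous map $\bar F$ of $G$ with $\bar F(v)\in\Pi\cdot Av$, where $\Pi$ acts on $G$ by the countably many maps $w\mapsto\gamma B^kw$.

Two distinct such maps agree either nowhere or on a coset of $\exp\ker(B^k-B^j)$. This kernel is a proper rational $A$-invariant subspace. It is not a hyperplane, since a rational eigenvalue of the lattice automorphism $A$ would be $\pm1$. So the coincidence sets have codimension at least two, and the complement of their union is dense and path connected.

By Sierpiński's theorem, an interval has no nontrivial partition into countably many closed sets. Applying this along paths in that complement shows that $\bar F=\delta A$ for a single $\delta\in\Pi$. Replace $F$ by $\delta^{-1}F$. The two relations persist, because an element of $\Pi$ is determined by its class in $\Pi/\Gamma\cong\mathbb Z$ and its action on $G$. ∎

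A deck transformation $\gamma\beta^{\lfloor t\rfloor}$ moves any point $(v,t)$ into a fixed compact set. Hence two nearby points on the same line are joined by a short center arc, uniformly in $\tilde M$. For the same reason,
$$\operatorname{dist}\big((v_n,t_n),L_{w_n}\big)\to0\iff B^{\lfloor t_n\rfloor}(v_n^{-1}w_n)\to e. \tag{2.1}$$

**Lemma 2.** *In $\tilde M$, the leaf $W^s(x)$ meets each line of $W^{cs}(x)$ exactly once. The same holds for $W^u(x)$ in $W^{cu}(x)$.*

*Proof.* Suppose two points of $W^s(x)$ lie on one line. Their large forward iterates lie in one stable plaque and one center plaque, so the points coincide.

Next we show that a line $L$ meets $W^s(x)$ if and only if $\operatorname{dist}(F^nx,F^nL)\to0$. Necessity is clear. Suppose the distance tends to zero. For large $n$, local product structure gives a unique short path from $F^nx$ to $F^nL$ consisting of an unstable leg followed by a stable leg. (Here a leg is specified by its endpoints.) By uniqueness, $F$ maps each path to the next. The unstable legs are expanded yet stay short, so they are trivial. Thus $L$ meets $W^s(x)$.

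Write $F^nx=(A^nv,t_n)$. By (2.1), the line over $v\exp\xi$ meets $W^s(x)$ exactly when $B^{\lfloor t_n\rfloor}A^n\xi\to0$. These $\xi$ form a linear subspace. So the union of the lines meeting $W^s(x)$ is closed. By transversality it is also open in the connected leaf $W^{cs}(x)$, so it is the whole leaf. For $W^u$, use $F^{-1}$. ∎

Thus the $\pi$-image of a stable or unstable arc lifts, from any point over either endpoint, to an arc of the same kind. From now on, *leaf* without qualification means a leaf of $\Lambda$ or of its lift to a cover. The lift to $\tilde M$ is $\tilde\Lambda$.

**Lemma 3.** *Every leaf $\Sigma\subset\tilde M$ is the graph of a continuous function $G\to\mathbb R$.*

*Proof.* The map $\pi|_\Sigma$ is a local homeomorphism by transversality. Given $v\in G$ and $x\in L_v$, the disc $W^u_{loc}(W^s_{loc}(x))$ projects homeomorphically to a neighborhood $V$ of $v$. So each $w\in V$ is the end of a projected two-legged $su$-path $c_w$ from $v$, depending continuously on $w$.

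Lift these paths from the points of $\Sigma\cap L_v$. The lifts stay in $\Sigma$, and their endpoints give disjoint continuous sections over $V$. The sections fill $\Sigma\cap\pi^{-1}(V)$, because the paths can also be lifted backwards. So $\pi|_\Sigma$ is a covering of the simply connected space $G$. ∎

The leaves are therefore totally ordered by height, and $F$ and $\Pi$ preserve the order. We will often use the following fact.

> (∗) A monotone sequence of leaves that is bounded over one point of $G$ converges, locally uniformly, to a leaf.

Indeed, $\tilde\Lambda$ is closed, so the limit over that point lies on a leaf $\Sigma$. The limit over any other point lies on a leaf squeezed between the sequence and $\Sigma$, hence on $\Sigma$. Dini's theorem gives local uniformity.

In particular, the translates $\beta^k\Sigma$ of a leaf are unbounded in both directions over every point, since they are so over $e$.

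## 3. Leaves are compact

**Proposition 4.** *Every leaf in $\tilde M$ is $\Gamma$-invariant.*

*Proof.* Suppose some leaf is not. If no leaf is $\Gamma$-invariant, put $\Omega=\tilde M$. Otherwise, by (∗), our leaf lies between two consecutive $\Gamma$-invariant leaves, and we let $\Omega$ be the open region between them. In both cases $\Omega$ is $\Gamma$-invariant and contains leaves, none of which is $\Gamma$-invariant.

*Step 1: a map of $\Omega$.* We find $\Phi=\beta^kF^n$, with $n\ge1$, such that $\Phi(\Omega)=\Omega$ and $1$ is not an eigenvalue of $C=B^kA^n$. Note that $\pi\Phi=C\pi$ and $\Phi\gamma=C(\gamma)\Phi$.

If $\Omega=\tilde M$, take $\Phi=F$. Otherwise, $F$ and $\beta$ permute the regions between consecutive $\Gamma$-invariant leaves, and $\Gamma\backslash\Omega$ embeds in $M$. Poincaré recurrence gives $\Phi$ with $\Phi(\Omega)=\Omega$. On the lower boundary leaf, $\pi$ conjugates $\Phi$ to $C$. The fixed point over $e$ is hyperbolic within that leaf, so it is isolated. Hence $1$ is not an eigenvalue of $C$.

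*Step 2: a counting function.* Choose a central series $\Gamma=\Gamma_0\supset\dots\supset\Gamma_l=\{e\}$ with cyclic quotients. Let $j$ be the least index such that $\Gamma_j$ preserves some leaf $\Sigma\subset\Omega$. Then $j\geq1$. Let $z$ generate $\Gamma_{j-1}$ modulo $\Gamma_j$.

The $\Gamma_{j-1}$-orbit of $\Sigma$ is $\{z^k\Sigma\}$, and we may assume $z\Sigma>\Sigma$. This orbit has no limit leaf in $\Omega$ in either direction, since such a leaf would be $\Gamma_{j-1}$-invariant. By (∗), we can therefore define $P:\Omega\to\mathbb Z$ by
$$P(x)=k\iff z^k\Sigma\le x<z^{k+1}\Sigma .$$
The function $P$ is locally bounded and constant on leaves. Along each line it increases from $-\infty$ to $+\infty$.

Since $[\Gamma,\Gamma_{j-1}]\subset\Gamma_j$, we have $\gamma z^k\Sigma=z^k\gamma\Sigma$ for all $\gamma\in\Gamma$. Applying $\gamma$ to the inequalities defining $P$ gives
$$P(\gamma x)-P(x)\in\{P(\gamma\Sigma),\,P(\gamma\Sigma)+1\}\qquad(x\in\Omega).$$
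The nilpotent group $\Gamma$ has a left-invariant mean. Fix $x_0\in\Omega$, and let $\rho(\gamma)$ be the mean of the bounded function $g\mapsto P(\gamma gx_0)-P(gx_0)$. By invariance, $\rho$ is a homomorphism. Also $\rho(z)=1$ and
$$|P(\gamma x)-P(x)-\rho(\gamma)|\le1\qquad(\gamma\in\Gamma,\ x\in\Omega). \tag{3.1}$$
By Malcev's theorem [M], $\rho$ extends uniquely to a Lie homomorphism $G\to\mathbb R$.

*Step 3: $\Phi$ rescales $P$.* Put $\lambda=\rho(Cz)$. By (3.1), the value of $P$ on $\Phi z^k\Sigma=(Cz)^k\Phi\Sigma$ is $\lambda k+O(1)$. Since $\Phi$ preserves order, $\lambda\ge0$ and
$$P\circ\Phi=\lambda P+O(1). \tag{3.2}$$
Evaluate this at $\gamma x_0$ and use (3.1). The homomorphism $\rho C-\lambda\rho$ is bounded on $\Gamma$, so it vanishes. Thus $\lambda$ is an eigenvalue of $C$, and $\lambda\notin\{0,1\}$. Replacing $\Phi$ and $C$ by their inverses if necessary, we may assume $\lambda>1$.

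*Step 4: contradiction.* Suppose $\Omega=\tilde M$. By (3.2), $\Phi$ moves all high points of $L_e$ up and all low points down. This is impossible, since $\Phi$ commutes with the translation $\beta|_{L_e}$.

In the other case, $\Gamma\backslash\Omega$ has finite volume. The function $Q=P-\rho\circ\pi$ is locally bounded on $\Omega$ and satisfies
$$|Q\circ\gamma-Q|\le1,\qquad Q\circ\Phi=\lambda Q+O(1).$$
On a nonempty open set where $Q$ is large enough, $Q\circ\Phi^i\to+\infty$. No point of that set is recurrent in $\Gamma\backslash\Omega$. This contradicts Poincaré recurrence. ∎

## 4. Labelling by volume, and proof of the theorem

Pass to $\hat M=\Gamma\backslash\tilde M=N\times\mathbb R$. By Proposition 4, the leaves are graphs over $N$, and they have volume zero. Fix one leaf $\Sigma_0$. Label each leaf $\Sigma$ by
$$p(\Sigma)=\text{the signed volume between }\Sigma_0\text{ and }\Sigma .$$
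The label is strictly increasing, and it is continuous by (∗). The maps $F$ and $\beta$ preserve volume and order, and the region between $\beta\Sigma$ and $\Sigma$ is a fundamental domain for $M$. Hence, on the leaves,
$$p\circ\beta=p-1,\qquad p\circ F=p+\theta,\qquad\text{where }\theta=p(F\Sigma_0). \tag{4.1}$$

The set $K\subset\mathbb R$ of labels is closed and satisfies $K+1=K+\theta=K$. The map $(\pi,p)$ is a homeomorphism from the union of the leaves onto $N\times K$. Put $U=\mathbb S^1\setminus(K/\mathbb Z)$.

Each component $I$ of $\mathbb R\setminus K$ corresponds to a *gap*, the open region between two consecutive leaves. The gap is homeomorphic to $N\times I$. Leaves and gaps embed in $M$. There each gap is a connected union of open accessibility classes, so it is a single class.

The following is proved in §5.

**Proposition 5.** *The label $p$ extends to a $C^1$ function on $\hat M$ that satisfies $p\circ\beta=p-1$ and maps each gap into its interval. The induced map $p:M\to\mathbb S^1$ satisfies $p_*\mu=m$. If there are no gaps, it is a submersion.*

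This gives the description of the accessibility classes in the theorem.

**Suppose $K=\mathbb R$.** The leaves foliate $M$, so $E^s$ and $E^u$ are jointly integrable. By (4.1), $(\pi,p)$ descends to a conjugacy from $f$ to $(v,t)\mapsto(Av,t+\theta)$ on $M_B$. By (b′), every $f$-invariant set is, mod 0, the $p$-preimage of a set invariant under rotation by $\theta$. Conversely, all such preimages are invariant. So $f$ is ergodic exactly when $\theta$ is irrational. Together with §6, this is case (2).

**Suppose $K\ne\mathbb R$.** A nonempty proper closed subset of $\mathbb R$ is not invariant under a dense group of translations. So $\theta$ is rational.

Finally, whether or not $K=\mathbb R$, suppose $n\theta\in\mathbb Z$ with $n\geq1$. By (4.1), $f^n$ preserves every accessibility class. By (b′) applied to $f^n$, its invariant $\sigma$-algebra is, mod 0, exactly the $\sigma$-algebra of Borel unions of classes. The conditional measures for this $\sigma$-algebra are the $\mu_I$ and $\mu_t$, so these are the ergodic components. In particular each $\mu_I$ is ergodic. This proves case (3) and the ergodic decomposition. ∎

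## 5. Regularity: proof of Proposition 5

By (4.1), two nearby leaves stay close under all iterates. This allows a direct computation of the distance between them.

Let $\varepsilon\neq0$, and let $x$ lie on a leaf with $p(x)+\varepsilon\in K$. Let $\sigma(x)$ be the center arc from $x$ to the leaf labelled $p(x)+\varepsilon$, and let $\ell_\varepsilon(x)$ be its length. Then $\ell_\varepsilon$ descends to a positive continuous function on a compact invariant subset of $M$. We have $f\sigma(x)=\sigma(fx)$, and $\sup\ell_\varepsilon\to0$ as $\varepsilon\to0$. Put $J=\|Df|_{E^c}\|$, a positive Hölder function.

**Lemma 6.** *Uniformly over pairs $x,y$ in the domain of $\ell_\varepsilon$ at bounded stable distance,*
$$\frac{\ell_\varepsilon(y)}{\ell_\varepsilon(x)}=(1+o(1))\prod_{k\ge0}\frac{J(f^kx)}{J(f^ky)}\qquad(\varepsilon\to0).$$
*The product is positive and continuous on pairs at bounded stable distance. The same holds for unstable pairs, with $f^{-1}$ in place of $f$.*

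*Proof.* Let $J_\varepsilon(x)=\ell_\varepsilon(fx)/\ell_\varepsilon(x)$. This is the average of $J$ over $\sigma(x)$, so $J_\varepsilon-J\to0$ uniformly. For fixed $\varepsilon$, uniform continuity of $\log\ell_\varepsilon$ gives $\ell_\varepsilon(f^ky)/\ell_\varepsilon(f^kx)\to1$. Telescoping gives
$$\frac{\ell_\varepsilon(y)}{\ell_\varepsilon(x)}=\prod_{k\ge0}\frac{J_\varepsilon(f^kx)}{J_\varepsilon(f^ky)} .$$
It suffices to show that the factors tend to $1$ exponentially fast, uniformly in small $\varepsilon$.

Stable holonomy carries $\sigma(x)$ onto $\sigma(y)$ and moves points a bounded stable distance. So $\sigma(f^kx)$ and $\sigma(f^ky)$ are matched by a homeomorphism that moves points by $O(\kappa^k)$, for some $\kappa<1$.

For large $k$, both arcs lie in one of finitely many charts in which $dx_1(e^c)$ is bounded away from zero. Here $e^c$ is the upward unit center vector. Parametrize both arcs by $[0,1]$, affinely in the coordinate $x_1$. They are uniformly Lipschitz graphs over $x_1$, so points with equal parameters are $O(\kappa^k)$ apart. For an arc $c$ parametrized in this way, the average of $J$ is
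$$\int_0^1(Jg)\circ c\ \Big/\int_0^1 g\circ c,\qquad g=1/|dx_1(e^c)| .$$
The functions $J$ and $g$ are positive and $\alpha$-Hölder for some $\alpha>0$. So the two averages differ by $O(\kappa^{\alpha k})$, uniformly in $\varepsilon$. ∎

*Proof of Proposition 5.* Scale the metric so that a period of $\beta$ on $L_e$ has length one. For $x\in\tilde\Lambda$, let $r(x)$ be the arclength coordinate of the point where the leaf through $x$ meets $L_e$. Then $r\circ\gamma=r$ and $r\circ\beta=r-1$. We extend $r$ and then reparametrize.

*Step 1: a derivative on the leaves.* Fix $x_*\in\tilde\Lambda$. Concatenating paths from the proof of Lemma 3, join $e$ to $\pi(x_*)$ by a projected $su$-path. For $x\in\tilde\Lambda$ near $x_*$, append the path $c_{\pi(x)}$ from $\pi(x_*)$ to $\pi(x)$, and lift the result to the leaf through $x$. This gives an $su$-path from $L_e$ to $x$ whose legs are bounded and whose vertices depend continuously on $x$.

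Apply Lemma 6 to each leg. We obtain a positive continuous function $D$ such that, for $x,y\in\tilde\Lambda$ near $x_*$ and $\varepsilon=p(y)-p(x)$,
$$|r(y)-r(x)|=(1+o(1))\,D(x)\,\ell_\varepsilon(x),$$
uniformly as $|y-x|\to0$. Here $\ell_0=0$.

Work in a chart. Let $\nu_x$ be the covector that vanishes on $E^s_x\oplus E^u_x$ and has $\nu_x(e^c)=1$. Let $x'$ be the point where the center plaque of $x$ meets the plaque of $\tilde\Lambda$ through $y$. By transversality, $|x'-x|+|y-x'|=O(|y-x|)$. By continuity of the bundles,
$$\nu_x(y-x')=o(|y-x|),\qquad \nu_x(x'-x)=(1+o(1))\operatorname{sign}(\varepsilon)\,\ell_\varepsilon(x).$$
Therefore, uniformly,
$$r(y)-r(x)=D(x)\,\nu_x(y-x)+o(|y-x|).$$

This is the hypothesis of Whitney's $C^1$ extension theorem [W]. So $r$ extends near $x_*$ to a $C^1$ function whose derivative on $\tilde\Lambda$ is $D\nu$. Transport the local extensions by deck transformations, and patch them with a partition of unity from $M$. We get a $C^1$ function $q$ on $\hat M$ with $q\circ\beta=q-1$. On the leaves, $q=r$ and $dq(e^c)>0$. The derivatives of the cutoffs cancel there, because all the local extensions agree on the leaves.

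*Step 2: the gaps.* We have $dq(e^c)>0$ on a neighborhood of $\Lambda$ in $M$. Since $\sup\ell_\varepsilon\to0$, this neighborhood contains all but finitely many gaps. On the gaps it contains, $q$ has no critical points and lies strictly between its boundary values.

On each remaining gap, the same is true outside a compact subset. Interpolate $q$ with the midpoint of its boundary values, using a compactly supported cutoff, so that it lies strictly between them throughout the gap. Then make a compactly supported $C^1$-small perturbation so that $q$ is smooth and Morse near its critical points. Now $q:M\to\mathbb S^1$ has finitely many critical points.

*Step 3: normalization.* We claim that $q_*\mu$ has a continuous positive density. For continuity, split $\mu$ by a partition of unity. Near a regular point, use $q$ as a $C^1$ coordinate and integrate out the other coordinates. Near a critical point, $q$ is a constant plus a nondegenerate quadratic form in $d=\dim M\ge3$ variables. Split further, smoothly, into shells $|x|\asymp2^{-k}$. By scaling, the $k$-th shell contributes a continuous density of size $O(2^{-k(d-2)})$, and these bounds are summable. The density is positive because every level meets every line, and so contains a regular point.

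Let $\Psi:\mathbb R\to\mathbb R$ be the primitive of this periodic density that vanishes at $r(\Sigma_0)$. It is a $C^1$ diffeomorphism with $\Psi(t+1)=\Psi(t)+1$, and $\Psi\circ q$ pushes $\mu$ to $m$. On a leaf, $\Psi\circ q$ equals the signed volume between $\Sigma_0$ and that leaf. So $p=\Psi\circ q$ is the required extension. ∎

## 6. Case (2) is not stably ergodic

Nothing else depends on this section. We may assume that $K=\mathbb R$ and that $\theta$ is irrational. We perturb $f$ so that it permutes finitely many hypersurfaces.

**Coordinates.** Choose a smooth flow on $M$ transverse to the fibers of the submersion $p$. A level set $S$ of a smooth approximation to $p$ is a compact connected cross-section in $\hat M$. Give $S$ a Riemannian metric with volume $dx$. Parametrize the flow lines so that $\mu=dx\,ds$ in the resulting smooth coordinates $(x,s)$.

The leaf $\{p=t\}$ is the graph of a function $u_t$ on $S$. The function $u_t(x)$ is jointly $C^1$, with $\partial_tu_t>0$. A *shear* is a map $T_w(x,s)=(x,s+w(x))$. Near a graph, the shears are exactly the volume-preserving maps that preserve each oriented flow line. Hence $\beta$ conjugates shears to shears.

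**Hypersurfaces.** By Dirichlet's theorem, there are arbitrarily large $n$ and integers $k$ such that $\varepsilon=k/n-\theta$ satisfies $|\varepsilon|<n^{-2}$. Put $t_j=j/(2n)$. Approximate each leaf $\{p=t_j\}$ in $C^1$ by a smooth graph $S_j$ that encloses zero signed volume with it. Do this so that $\beta S_j=S_{j-2n}$.

Then $F(S_{j-2k})$ is the graph of a $C^2$ function $a_j$ approximating $u_{t_j-\varepsilon}$. Write $S_j$ as the graph of $a_j+w_j$. Since $F$ preserves volume, $\int w_j\,dx=\varepsilon$.

We have $u_t-u_{t-\varepsilon}=\varepsilon(\partial_tu_t+o(1))$. So, if the approximations are fine enough, the following hold uniformly for $0\le j\le2n$ as $n\to\infty$, with a fixed $c>0$:
$$\|a_j-u_{t_j}\|_{C^1}+\|w_j\|_{C^1}=o(1),\qquad a_{j+1}-a_j\ge c/n,\qquad\|w_{j+1}-w_j\|_{C^0}=o(n^{-2}).$$

**Interpolating the shears.** Fix $0\le j<2n$ and put $w=w_{j+1}-w_j$. This function has mean zero, so $V=\nabla\Delta^{-1}w$ is a $C^2$ vector field on $S$ with $\operatorname{div}V=w$. The standard elliptic estimates and interpolation give
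$$\|V\|_{C^0}\lesssim\|w\|_{C^0}=o(n^{-2}),\qquad \|V\|_{C^1}\lesssim\|w\|_{C^{1/2}}\lesssim\|w\|_{C^0}^{1/2}\|w\|_{C^1}^{1/2}=o(n^{-1}).$$
Let $\chi(s)=\chi_0(ns)$, where $\chi_0$ is a fixed bump function equal to $1$ near $0$ and supported in $(-c/2,c/2)$. The vector field
$$\big(-\chi'(s)V(x),\ \chi(s)w(x)\big)$$
is $C^2$ and divergence free, and its $C^1$ norm is $o(1)$. Its time-one map $\zeta$ equals $T_w$ near $s=0$, and equals the identity for $|s|\ge c/(2n)$. On the region $a_j\le s\le a_{j+1}$, define
$$\psi=T_{w_j}\circ T_{a_{j+1}}\circ\zeta\circ T_{a_{j+1}}^{-1}.$$
This map equals $T_{w_j}$ near the lower boundary and $T_{w_{j+1}}$ near the upper boundary. It is $C^1$-close to the identity, because the $a_j$ lie within $o(1)$ of a compact subset of $C^1(S)$.

The pieces fit together. They also match under $\beta$ at $j=0$ and $j=2n$, since a shear is determined by the image of one graph. So they define a volume-preserving $C^2$ diffeomorphism $\psi$ of $M$, which tends to the identity in $C^1$ as $n\to\infty$.

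By construction, $\psi F(S_j)=S_{j+2k}$. Hence $\psi\circ f$ preserves the union of the regions between $S_{2i}$ and $S_{2i+1}$. This set has measure $1/2$ in $M$, so $\psi\circ f$ is not ergodic. ∎
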